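\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Pax}{\mathbb{P}^{a,x}}
\newcommand{\Eax}{\mathbb{E}^{a,x}}

\begin{document}

\title{A short proof of Gaussian tail estimates\\ for Markovian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Markovian rough paths generated by uniformly subelliptic
Dirichlet forms and give a short proof of the Cass--Ogrodnik tail estimate for
their accumulated local $p$-variation. The proof uses only the upper heat
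kernel bound and the Markov property at deterministic times. It also improves
the exponent $2(1-1/p)$ of that estimate to the optimal value $2$.
\end{abstract}

\section{Introduction}

Rough path theory solves a differential equation
\[
dY_{t}=V(Y_{t})\,d\X_{t},\qquad Y_{0}=y_{0},
\]
one sample path at a time, so moments of the solution have to be obtained by
integrating pathwise bounds. For linear vector fields the standard bound is
exponential in $\Vert\X\Vert_{p\text{-var}}^{p}$, and it fails to be integrable
already for Brownian motion. Cass, Litterer and Lyons \cite{CLL} showed that
$\Vert\X\Vert_{p\text{-var}}^{p}$ can be replaced in this bound by the
accumulated local $p$-variation $M(\X,[0,T])$, recalled in Definition
\ref{def M}. For Gaussian rough paths they estimated the tail of $M$ by means
of Borell's isoperimetric inequality.

That tool is not available for the Markovian rough paths of Friz and Victoir
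\cite{FV08,FV10}. Chevyrev and Lyons \cite{CL} obtained an exponential tail for
such paths stopped on leaving a domain. On a fixed time interval, Cass and
Ogrodnik \cite[Theorem 5.3]{CO} proved a family of estimates, indexed by a
spatial scale $r$, whose optimal member is
\begin{equation}
\mathbb{P}\left(M(\X,[0,T])>R\right)\leq
C_{2}\exp\left(-C_{1}R^{2(1-1/p)}\right),\qquad p>2. \label{CO tail}
\end{equation}
Theirs is the only earlier proof of which we are aware. It cuts the path at its
successive exit times from balls of radius $r$. The number of pieces is
controlled through an exit time estimate, a Tauberian argument and the strong
Markov property. The variation inside the pieces is controlled through scaling
and a Fernique estimate for the H\"{o}lder norm, which in turn rests on the
Garsia--Rodemich--Rumsey lemma. The two bounds are then balanced by the choice
of $r$.

We use none of these steps, and we obtain the stronger estimate
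\begin{equation}
\mathbb{P}\left(M(\X,[0,T])>R\right)\leq\exp\left(-\frac{R^{2}}{CT}\right)
\quad\text{for all }R\geq CT, \label{intro tail}
\end{equation}
with $C$ independent of $T$. The proof consists of two observations.

\begin{enumerate}
\item Only increments of size at most one enter $M$, and the $p$-th power of
such an increment is at most its square. On a time interval $I$ of length
$|I|\leq1$, this bounds $M$ by a constant times $|I|Z_{I}$. The variable
$Z_{I}$ is only quadratic in the dyadic increments of $\X$, and therefore has
an exponential moment.

\item Cutting $[0,T]$ at a point costs at most one. To study the event
$\{M>R\}$ we can thus afford to cut $[0,T]$ into about $R/2$ equal intervals.
On this event the variables $Z_{I}$ of these intervals must sum to a quantity
of order $R^{2}/T$. Their exponential moments multiply, so Markov's inequality
gives (\ref{intro tail}).
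\end{enumerate}

The ingredients have precedents. The cost of a cut is counted as in
\cite[Lemma 5.2]{CO} and \cite{CLL}, where the cuts depend on the path. The
dyadic chaining is the classical argument of Kolmogorov and L\'{e}vy.
Multiplying conditional exponential moments over short intervals is familiar
from Khasminskii's lemma; see L\^{e} \cite{Le} for a recent use. Closest in
method is the work of Bednorz and {\L}ochowski \cite{BL}, who combine chaining
with the Markov property to prove Gaussian concentration for a different
functional, the truncated variation of a real diffusion.

Sections \ref{rough} and \ref{markov} fix the notation and state the heat
kernel bound. Section \ref{chaining} treats the variables $Z_{I}$. In Section
\ref{main} we prove (\ref{intro tail}) and deduce the estimates of \cite{CO}.

\section{Rough paths\label{rough}}

Fix integers $d\geq1$ and $N\geq2$. Let $(\g,\ast)$ be the free step-$N$
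nilpotent group over $\mathbb{R}^{d}$, realised on its Lie algebra, with
dilations $\delta_{\lambda}$ and Carnot--Carath\'{e}odory norm
$\Vert\cdot\Vert$; see \cite{FV10}. Then $\Vert x^{-1}\ast y\Vert$ is a metric
on $\g$, and $\Vert\delta_{\lambda}x\Vert=\lambda\Vert x\Vert$ for $\lambda>0$.
Lebesgue measure on $\g$ is a Haar measure, and $\delta_{\lambda}$ multiplies
volumes by $\lambda^{Q}$, where $Q$ is the homogeneous dimension. In particular
the volume of a ball of radius $\lambda$ is a constant multiple of
$\lambda^{Q}$.

For a continuous $\g$-valued path $\x$ we write
$\x_{s,t}:=\x_{s}^{-1}\ast\x_{t}$ and
\[
\omega_{\x}(s,t):=\Vert\x\Vert_{p\text{-var};[s,t]}^{p}
=\sup_{s=u_{0}<\dots<u_{n}=t}\ \sum_{i=0}^{n-1}
\Vert\x_{u_{i},u_{i+1}}\Vert^{p}.
\]
If $\x$ has finite $p$-variation, then $\omega_{\x}$ is continuous and vanishes
on the diagonal.

\section{Markovian rough paths\label{markov}}

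Given $\Lambda\geq1$, let $\Xi(\Lambda)$ be the set of measurable maps $a$ from
$\g$ to the symmetric $d\times d$ matrices such that
$\Lambda^{-1}|\xi|^{2}\leq\xi^{T}a(y)\xi\leq\Lambda|\xi|^{2}$ for all $y\in\g$
and $\xi\in\mathbb{R}^{d}$. Let $B_{1},\dots,B_{d}$ be the left-invariant
vector fields given by the standard basis of $\mathbb{R}^{d}$. For
$a\in\Xi(\Lambda)$ the Dirichlet form
\[
\mathcal{E}^{a}(f,g)=\sum_{i,j=1}^{d}\int_{\g}a^{ij}(y)\,B_{i}f(y)\,B_{j}g(y)\,dy
\]
generates a continuous Markov process on $\g$, with transition density
$p^{a}(t,x,y)$. We write $\Pax$ for its law when started at $x$, $\X$ for the
coordinate process and $(\mathcal{F}_{t})$ for the natural filtration. The one
estimate that our proof imports is the standard upper heat kernel bound; see
\cite[Corollary 4.2]{Sturm} and, for the present setting,
\cite[Section 3.1]{FV08} and \cite[Chapter 16]{FV10}.

\begin{theorem}
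There is a constant $C_{0}=C_{0}(d,N,\Lambda)$ such that, for all
$a\in\Xi(\Lambda)$, $t>0$ and $x,y\in\g$,
\[
p^{a}(t,x,y)\leq C_{0}\,t^{-Q/2}
\exp\left(-\frac{\Vert x^{-1}\ast y\Vert^{2}}{5\Lambda t}\right).
\]
\end{theorem}

Put $\eta:=1/(10\Lambda)$. For $0\leq u<v$, the Markov property at time $u$ and
the substitution $y=\X_{u}\ast\delta_{\sqrt{v-u}}\,z$ give
\begin{equation}
\Eax\left[\left.\exp\left(\frac{\eta\Vert\X_{u,v}\Vert^{2}}{v-u}\right)
\right\vert\mathcal{F}_{u}\right]
\leq C_{0}\int_{\g}e^{-\eta\Vert z\Vert^{2}}\,dz=:K. \label{increment}
\end{equation}
The constant $K\geq1$ depends only on $d$, $N$ and $\Lambda$. It is finite
because the volume of balls grows polynomially.

\section{A chaining result\label{chaining}}

For a compact interval $I\subset[0,\infty)$ of length $|I|>0$, let
$\mathcal{D}_{n}(I)$ be the family of $2^{n}$ closed intervals obtained by
dividing $I$ into equal parts.

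\begin{definition}
For a continuous $\g$-valued path $\x$, set
\[
Z_{I}(\x):=1+\sup_{n\geq0}\ \max_{[u,v]\in\mathcal{D}_{n}(I)}
\left(\frac{\eta\Vert\x_{u,v}\Vert^{2}}{v-u}-n\right)\in[1,\infty].
\]
\end{definition}

\begin{lemma}
\label{moment}For all $a\in\Xi(\Lambda)$ and $x\in\g$ we have
$\Eax\left[e^{Z_{I}(\X)}\mid\mathcal{F}_{\min I}\right]\leq11K$.
\end{lemma}

\begin{proof}
Bound the supremum of the exponentials by their sum and apply
(\ref{increment}) to each term. The result is
$K\sum_{n\geq0}2^{n}e^{1-n}=Ke^{2}/(e-2)\leq11K$.
\end{proof}

\medskip

The next lemma is deterministic. What matters is that its right-hand side is
linear in $Z_{I}$.

\begin{lemma}
\label{linear}Let $p>2$. There is a constant $A=A(p,\eta)\geq1$ such that, for
every continuous path $\x$, every interval $I$ with $|I|\leq1$ and all $s<t$ in
$I$,
\[
\min\left\{\Vert\x_{s,t}\Vert^{p},1\right\}\leq A\,Z_{I}(\x)\,(t-s).
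\]
\end{lemma}

\begin{proof}
We may assume that $Z:=Z_{I}(\x)$ is finite. Let $k\geq0$ be the integer with
$2^{-k}|I|\leq t-s<2^{1-k}|I|$, and put $L:=\max\{Z,k\}\geq1$. For $j\geq0$ and
$[u,v]\in\mathcal{D}_{k+j}(I)$, the definition of $Z$ gives
\[
\eta\Vert\x_{u,v}\Vert^{2}\leq(Z+k+j)(v-u)\leq(2+j)\,2^{-j}L\,(t-s).
\]
For $n\geq k$, let $s_{n}$ and $t_{n}$ be the first and the last end point of
$\mathcal{D}_{n}(I)$ in $[s,t]$. Then $[s_{k},t_{k}]$ is a point or belongs to
$\mathcal{D}_{k}(I)$. For $n>k$, each of $[s_{n},s_{n-1}]$ and
$[t_{n-1},t_{n}]$ is a point or belongs to $\mathcal{D}_{n}(I)$. Since
$s_{n}\rightarrow s$ and $t_{n}\rightarrow t$, continuity and the triangle
inequality yield
\[
\Vert\x_{s,t}\Vert\leq c\sqrt{L(t-s)},\qquad
c:=2\sum_{j\geq0}\sqrt{\eta^{-1}(2+j)\,2^{-j}}<\infty.
\]
If $L=Z$, then
$\min\{\Vert\x_{s,t}\Vert^{p},1\}\leq\Vert\x_{s,t}\Vert^{2}\leq c^{2}Z\,(t-s)$.
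If $L=k$, we use $t-s\leq2^{1-k}$ to get
\[
\Vert\x_{s,t}\Vert^{p}\leq c^{p}\,k^{p/2}\,2^{(1-k)(p/2-1)}\,(t-s).
\]
The coefficient of $t-s$ is bounded in $k$ because $p>2$. As $Z\geq1$, the
claim follows in this case too.
\end{proof}

\medskip

By the two lemmas, almost surely $Z_{I}(\X)<\infty$ and
$\Vert\X_{s,t}\Vert^{p}\leq AZ_{I}(\X)(t-s)$ for all sufficiently close $s<t$
in $I$. This recovers the fact that, for $p>2$, the path $\X$ is almost surely
$1/p$-H\"{o}lder, and so of finite $p$-variation, on compact intervals.

\section{Tail estimates for the accumulated local $p$-variation\label{main}}

\begin{definition}[\cite{CLL}]
\label{def M}Let $\x$ be a continuous path of finite $p$-variation on $[0,T]$.
Call a partition $D=(t_{i})$ of $[0,T]$ admissible if
$\omega_{\x}(t_{i},t_{i+1})\leq1$ for every $i$. The accumulated local
$p$-variation of $\x$ is
\[
M(\x,[0,T]):=\sup_{D\text{ admissible}}\ \sum_{i}\omega_{\x}(t_{i},t_{i+1}).
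\]
\end{definition}

We can now prove the main result.

\begin{theorem}
\label{main thm}Let $p>2$ and $C:=8A\log(11K)$, a constant which depends only
on $d$, $N$, $\Lambda$ and $p$. For all $a\in\Xi(\Lambda)$, $x\in\g$, $T>0$ and
$R\geq CT$,
\[
\Pax\left(M(\X,[0,T])>R\right)\leq\exp\left(-\frac{R^{2}}{CT}\right).
\]
\end{theorem}

\begin{proof}
Let $m:=\lceil R/2\rceil$. Divide $[0,T]$ into consecutive closed intervals
$I_{1},\dots,I_{m}$ of length $T/m\leq2/C\leq1$, and write
$Z_{j}:=Z_{I_{j}}(\X)$.

Take an admissible partition. At most $m-1$ of its intervals contain an end
point of some $I_{j}$ in their interior, and each of these contributes at most
one to the sum defining $M$. Any other interval $[s,t]$ of the partition lies
in some $I_{j}$. Since $\omega_{\X}(s,t)\leq1$, every increment within $[s,t]$
has norm at most one. Lemma \ref{linear} therefore gives
$\Vert\X_{u,v}\Vert^{p}\leq AZ_{j}(v-u)$ for all $u<v$ in $[s,t]$, whence
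$\omega_{\X}(s,t)\leq AZ_{j}(t-s)$. Summing over the partition, we find
\[
M(\X,[0,T])\leq m-1+\frac{AT}{m}\sum_{j=1}^{m}Z_{j}
\leq\frac{R}{2}+\frac{AT}{m}\sum_{j=1}^{m}Z_{j}.
\]

Each $Z_{j}$ is $\mathcal{F}_{\max I_{j}}$-measurable, so Lemma \ref{moment}
and successive conditioning give $\Eax[e^{Z_{1}+\dots+Z_{m}}]\leq(11K)^{m}$.
The assumption $R\geq CT$ implies $\log(11K)\leq R/(4AT)$. Hence, by Markov's
inequality,
\begin{align*}
\Pax\left(M(\X,[0,T])>R\right)
&\leq\Pax\Big(\sum_{j=1}^{m}Z_{j}>\frac{mR}{2AT}\Big)
\leq(11K)^{m}\exp\left(-\frac{mR}{2AT}\right)\\
&\leq\exp\left(-\frac{mR}{4AT}\right)
\leq\exp\left(-\frac{R^{2}}{8AT}\right).
\end{align*}
Since $8A\leq C$, the proof is complete.
\end{proof}

\medskip

It remains to read off the two estimates of \cite[Theorem 5.3]{CO}. They are
stated there for $R\geq\kappa r^{-2}$ and $R\geq\kappa^{p/(p-2)}$ respectively,
where $\kappa=(16\lambda_{0}/c_{2})^{1/2}$ in the notation of that paper. We
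allow any $\kappa>0$.

\begin{corollary}
\label{CO cor}Let $p>2$ and $T,\kappa>0$. There are constants $C_{1},C_{2}>0$,
depending only on $d$, $N$, $\Lambda$, $p$, $T$ and $\kappa$, such that the
following hold for all $a\in\Xi(\Lambda)$ and $x\in\g$. For all $r>0$ and
$R\geq\kappa r^{-2}$,
\begin{equation}
\Pax\left(M(\X,[0,T])>R\right)\leq\exp\left(-C_{1}r^{2}R^{2}\right)
+C_{2}\exp\left(-C_{1}Rr^{2-p}\right), \label{two term}
\end{equation}
and for all $R>0$,
\begin{equation}
\Pax\left(M(\X,[0,T])>R\right)\leq C_{2}\exp\left(-C_{1}R^{2(1-1/p)}\right).
\label{one term}
\end{equation}
\end{corollary}

\begin{proof}
Put $C_{1}:=1/(CT)$ and $R_{0}:=\max\{1,CT\}$. If $R\geq R_{0}$, the
probability is at most $\exp(-C_{1}R^{2})$. This suffices, because $R^{2}$
dominates $R^{2(1-1/p)}$, dominates $r^{2}R^{2}$ when $r\leq1$, and dominates
$Rr^{2-p}$ when $r\geq1$. If $R<R_{0}$, then $R^{2(1-1/p)}\leq R_{0}^{2}$, and
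$R\geq\kappa r^{-2}$ implies $Rr^{2-p}\leq R_{0}(R_{0}/\kappa)^{p/2-1}$. Both
right-hand sides are then at least one for a suitable $C_{2}$.
\end{proof}

\begin{remark}
\upshape In \cite{CO} the last term of (\ref{two term}) carries an additional
factor $Rr^{-p}$. This form follows at once from (\ref{two term}) when
$R\geq r^{p}$. For any $r_{0}$ it also follows on the whole range $r\leq r_{0}$,
$R\geq\kappa r^{-2}$: there $Rr^{-p}\geq\kappa r_{0}^{-p-2}$, so it is enough
to multiply $C_{2}$ by $r_{0}^{p+2}/\kappa$. It thus holds for every fixed $r$,
with constants that are uniform over $r\leq1$. It cannot hold uniformly over
all $r>0$. Indeed, for fixed $R$ its right-hand side would tend to zero as
$r\rightarrow\infty$, whereas the probability is positive by the next remark.

The two constants in (\ref{one term}) are denoted by a single letter in
\cite{CO}. By Theorem \ref{main thm} both can be taken equal to one as soon as
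$R\geq\max\{CT,(CT)^{p/2}\}$.
\end{remark}

\begin{remark}
\upshape The power $R^{2}$ in Theorem \ref{main thm} is optimal for every $a$.
By continuity of $\omega_{\x}$, the interval $[0,T]$ splits into some number
$n\geq0$ of intervals on which $\omega_{\x}=1$, followed by one on which
$\omega_{\x}\leq1$. Hence $\Vert\x_{0,T}\Vert\leq n+1\leq M(\x,[0,T])+1$. The
lower heat kernel bound \cite[Theorem 16.11]{FV10} states that
$p^{a}(t,x,y)\geq b^{-1}t^{-Q/2}\exp(-b\Vert x^{-1}\ast y\Vert^{2}/t)$ for some
$b=b(d,N,\Lambda)>0$. Integrating it over
$R+1<\Vert x^{-1}\ast y\Vert\leq R+2$ gives, with $b'=b'(d,N,\Lambda)>0$,
\[
\Pax\left(M(\X,[0,T])>R\right)\geq b'\,T^{-Q/2}
\exp\left(-\frac{b(R+2)^{2}}{T}\right)\quad\text{for all }R>0.
\]
\end{remark}

\begin{remark}
\upshape The group structure and the Markov property entered the proof of
Theorem \ref{main thm} only through (\ref{increment}). The theorem therefore
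holds, with $C=C(p,\eta,K)$, for any continuous adapted process in a separable
metric space which satisfies (\ref{increment}), with $\Vert\X_{u,v}\Vert$ read
as the distance from $\X_{u}$ to $\X_{v}$.
\end{remark}

\end{document}
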